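\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Samp}{\mathrm{Samp}}

\title{Cuckoo Hashing with Logarithmic Seed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cuckoo hashing stores each of $n$ keys in one of $d$ cells selected by hash functions. Choosing these functions takes $\Omega(\log n)$ random bits, while the shortest explicit functions known to work in linear space take $\Theta(\log n\log\log n)$ bits. We show that the optimal $O(\log n)$ bits suffice with $d=O(\alpha(n))$ tables, where $\alpha$ is the inverse Ackermann function. For constant $d$, each additional table takes us one step down the inverse Ackermann hierarchy: four tables need $O(\log n\log^* n)$ bits, five need $O(\log n\log^{**} n)$ bits, and so on. The same hierarchy, starting from two choices, holds for distributing $n$ keys over $n/\log n$ buckets of size $O(\log n)$.
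\end{abstract}

\section{Introduction}

In cuckoo hashing~\cite{PR,FPSS} there are $d$ tables and $d$ hash functions. A key $x$ must be stored in cell $h_a(x)$ of table $a$, for some $a$, and a cell holds one key. A lookup reads $d$ cells whose addresses depend only on the key and on the description, or \emph{seed}, of the hash functions. With truly random functions, $O(n)$ cells suffice for $n$ keys with high probability. We ask how short the seed of an explicit construction can be. Throughout the introduction, keys have $O(\log n)$ bits.

For linear probing the corresponding question is settled. Pagh, Pagh and Ru\v zi\'c~\cite{PPR} proved that 5-wise independence, and hence a seed of $O(\log n)$ bits, gives constant expected time. The published version of their paper names two tasks for which comparable functions are missing. One is cuckoo hashing and its variants. The other is hashing into $n/\log n$ buckets so that every bucket receives $O(\log n)$ keys.

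\subsection{Previous results using short seeds}

The analysis of Pagh and Rodler~\cite{PR} uses $O(\log n)$-wise independence, which costs $O(\log^2 n)$ bits. Cohen and Kane~\cite{CK} showed that 5-wise independence is not enough for two tables. Several families with constant evaluation time are known to work~\cite{DW,PT,ADW}, but their seeds have $n^{\Omega(1)}$ bits.

Celis, Reingold, Segev and Wieder~\cite{CRSW} constructed functions with $O(\log n\log\log n)$-bit seeds that achieve maximum load $O(\log n/\log\log n)$. Meka et al.~\cite{MRRR} made them fast to evaluate. Reingold, Rothblum and Wieder~\cite{RRW} proved that they can be used for cuckoo hashing, and this is the result closest to ours. Chen~\cite{Chen} obtained tight bounds for greedy multiple-choice allocation with the same seed length, and asked whether $O(\log n)$ bits are possible. We know of no published construction that improves on $\log n\log\log n$ for any constant number of tables.

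The factor $\log\log n$ has a simple source. The functions of~\cite{CRSW} determine a cell in about $\log\log n$ levels, each fixing half of the remaining address bits. Every level has to succeed in all bins at once, so every level gets $\Theta(\log n)$ fresh random bits.

\subsection{Our results}

Let $\lambda_1=\log^*$, $\lambda_2=\log^{**},\dots$ be the inverse Ackermann hierarchy. For every constant $d\ge4$ we give explicit functions, with a seed of
\[
O(\log n\cdot\lambda_{d-3}(n))
\]
bits, that place any fixed set of $n$ keys in $d$ tables of total size $O(n)$ with probability $1-O(n^{-1/2})$ (Theorem~\ref{thm:main}). With $O(\alpha(n))$ tables the seed length is $O(\log n)$ (Theorem~\ref{thm:opt}). This bound holds even for keys of polynomially many bits, and there it is optimal (Theorem~\ref{thm:lower}). Any constant load factor below 1 can be reached with a constant number of further tables. For buckets of size $O(\log n)$, we show that $d\ge2$ choices and $O(\log n\cdot\lambda_{d-1}(n))$ bits suffice (Theorem~\ref{thm:buckets}).

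We start from the functions of~\cite{CRSW}, but give level $i$ only $O(\log n/i^2)$ bits. Levels now fail in some places. However, the damage can be repaired by removing most keys from certain \emph{groups}, and these groups are both small and rare. Roughly, those belonging to level $i$ have $n^{1/2^i}$ keys each, and together they cover a fraction $n^{-1/i^2}$ of all keys.

An auxiliary table can absorb groups of size $2^\ell$ provided that they cover a fraction at most $2^{-C\ell}$ of the keys, for a constant $C$. It needs separate randomness for each scale $\ell$. Because of the gap between $2^i$ and $i^2$, about $\log^*n$ scales serve all levels. Our main observation is that this step can be applied to its own failures. If the seeds of the scales decrease geometrically, the table costs only $O(\log n)$ bits. The groups it leaves behind are as small as before, but far rarer, so the next table needs far fewer scales.

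Several ingredients are borrowed. Passing keys on to further tables goes back to Broder and Karlin~\cite{BK}, and splitting the keys into separately treated parts is standard~\cite{DR}. Our counting of cycles and trees follows the witness arguments of~\cite{Vocking,RRW,Chen}. The use of one long string and a sampler to replace many long seeds by short ones comes from space-bounded derandomization~\cite{NZ,Armoni}. Recursions of the same shape as ours occur for range queries~\cite{Yao}.

\subsection{Significance}

Families with logarithmic seeds exist by the probabilistic method, so the difficulty lies in making them explicit. Our results give a linear space dictionary whose hash functions occupy a constant number of words, and whose lookups make $O(\alpha(n))$ nonadaptive probes in the worst case. They also show that cuckoo hashing can be derandomized beyond $\log n\log\log n$ bits without first improving single-choice load balancing.

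We do not settle the single-choice problem, the case of two tables, or whether constant $d$ and $O(\log n)$ bits can be had together. Our functions take polylogarithmic time to evaluate and are not meant to be practical. We prove that a placement exists, so insertion by augmenting paths never fails, but we do not analyze the insertion time.

\section{Preliminaries}

\subsection{Notation and definitions}

Logarithms are to base 2. We consider a fixed set $S$ of at most $n$ keys from a universe $U$ with $|U|\ge n$. A \emph{scheme} with $d$ tables maps a uniformly random seed to functions $h_1,\dots,h_d$ from $U$ to the cells of the respective tables. It is \emph{explicit} if hash values can be computed from the seed in time polynomial in $\log|U|$. The set $S$ is \emph{placeable} if its keys can be assigned distinct cells, each key receiving one of its own $d$ cells.

Let $m=2^L$ satisfy $16n\le m<32n$. Constants in $O$-notation are absolute, and we may assume that $L$ exceeds any given absolute constant. Define
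\[
A_0(j)=2^j,\qquad A_{t+1}(0)=1,\qquad A_{t+1}(j+1)=A_t(A_{t+1}(j)) .
\]
Each $A_t$ is strictly increasing, and $A_t(j)>j$. For $q\ge1$ put $\lambda_t(q)=\max\{j: A_t(j)\le q\}$. Thus $\lambda_0(q)=\lfloor\log q\rfloor$, and $\lambda_1$ is $\log^*$ up to an additive constant. Finally, $\alpha(n)=\min\{t\ge1: A_t(3)>n\}$.

\subsection{Hash function families}

Polynomials over binary fields give $k$-wise independent, uniformly distributed functions on $z$-bit strings from $kz$ random bits.

By~\cite{NN,AGHP}, for all $k$ and $w$ there is an explicit random function $U\to\{0,1\}^w$, with seed length $O(kw+\log\log|U|)$, whose values on any $k$ keys are within statistical distance $2^{-10kw}$ of uniform. We call it a \emph{$(k,w)$-function}. An event involving at most $k$ keys is at most $1+2^{-9kw}$ times as likely under this function as under a truly random one. Whenever we multiply such factors, there are $O(\log L)$ of them and each has $kw\ge\log L$, so their product is at most 2.

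A $(2,3L)$-function is injective on $S$ except with probability $1/m$. All our schemes begin by applying one, at a cost of $O(L+\log\log|U|)$ bits. In the constructions we therefore take $U=\{0,1\}^{3L}$. Put $b=6L$, and let $g_\sigma$, $\sigma\in\{0,1\}^b$, be a pairwise independent family on $U$, with values truncated to the length required.

We need the following \emph{sampler}. There is an absolute integer constant $c$ such that for every integer $\ell\ge\log b$ there is a polynomial time computable map
\[
\Samp_\ell:\{0,1\}^{4b}\times\{0,1\}^{c\ell}\to\{0,1\}^b
\]
with this property: for every $Z\subseteq\{0,1\}^b$ of density at most $2^{-6\ell}$,
\begin{equation}\label{eq:samp}
\Pr_W\Big\{\Pr_y\{\Samp_\ell(W,y)\in Z\}>2^{-5\ell}\Big\}\le2^{-2b}.
\end{equation}
Indeed, Guruswami, Umans and Vadhan~\cite{GUV} construct extractors that take an $N$-bit source of min-entropy $k$ and a seed of $O(\log(N/\epsilon))$ bits, and output $k/2$ bits with error $\epsilon$. Take $N=4b$, $k=2b$ and $\epsilon=2^{-6\ell}$. If (\ref{eq:samp}) failed, the uniform distribution on the offending strings $W$ would contradict the extractor property. This connection is due to Zuckerman~\cite{Zuckerman}.

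\subsection{Probability bounds for groups}

If $X$ is a sum of $k$-wise independent variables in $[0,1]$ with mean $\mu$, and $k\ge4$ is even, then by Bellare and Rompel~\cite{BR},
\begin{equation}\label{eq:moment}
\E(X-\mu)^k\le8(k\mu+k^2)^{k/2}.
\end{equation}
For 100-wise independent variables it follows that
\begin{equation}\label{eq:tail}
\Pr\{X>2\nu\}=O(m^{-5})\qquad\text{whenever }\nu\ge\mu\text{ and }\nu\ge m^{1/10}/4 .
\end{equation}

Let $B=2^{\lfloor L/8\rfloor}$, $M=m/B^2$ and $\beta=2^{\lceil\log L\rceil}$. A 100-wise independent function splits $S$ into $B^2$ \emph{parts}, arranged in a $B\times B$ grid. A \emph{line} is a row or a column of the grid. By (\ref{eq:tail}), with probability $1-O(m^{-4})$ every part has at most $M/8$ keys. We fix a splitting with this property.

Put $C=c+8$, and let the constant $K$ be a power of two with
\begin{equation}\label{eq:K}
K\ge96(C+2)(2\log K+8)^2 .
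\end{equation}
Define
\[
\tau_q=K4^q,\qquad \ell_q=\lceil L/\tau_q\rceil,\qquad r=\max\{q:\tau_q\le L^{1/3}\}.
\]
Then $r\le\log L$. For $0\le q\le r$ we have $L^{2/3}\le\ell_q\le2L/\tau_q$ and $C\ell_q\le L/40$.

\begin{definition}
A \emph{group of depth} $q\in\{1,\dots,r\}$ is a set of at most $2^{\ell_q}$ keys from one part. It is \emph{relieved} if all but fewer than $\tau_q$ of its keys have been moved to auxiliary tables. A family of groups is \emph{$t$-sparse} in a line if, for every $q$, the groups of depth at most $q$ cover at most
\[
BM\cdot2^{-C\ell_{\lambda_t(q)}}
\]
keys of that line.
\end{definition}

Groups may overlap. Every family we consider has at most $M$ groups of each depth in each part. All our upper bounds rest on the next lemma, which we prove in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:key}
For each $t\ge0$ there are two explicit random functions $h$, of types (a) and (b), from $U$ to a table of $BM/\beta$ cells, with the following property. For any fixed $t$-sparse family of groups in a line, we can associate with each outcome of $h$ a set of \emph{moved} keys on which $h$ is injective, so that:
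\begin{itemize}
\item[(a)] the seed has $O(L)$ bits, and each group of depth $q$ is unrelieved with probability at most $2^{-(C+2)\ell_{\lambda_{t+1}(q)}}$;
\item[(b)] the seed has $O((1+\lambda_{t+1}(r))L)$ bits, and each group is unrelieved with probability $O(m^{-4})$.
\end{itemize}
\end{lemma}

The grid turns bounds on expectations into sparsity.

\begin{lemma}\label{lem:line}
Suppose that the groups in the $B$ parts of a line are determined by $B$ seeds, one for each part, and that these seeds are 100-wise independent. Suppose also that in every part and for every $q$, the expected number of keys covered by groups of depth $q$ is at most $M2^{-(C+1)\ell_{\lambda_t(q)}}$. Then the family is $t$-sparse in the line with probability $1-O(m^{-4})$.
\end{lemma}
\begin{proof}
Fix $q$ and put $\ell=\ell_{\lambda_t(q)}$. In each part, the groups of depth at most $q$ cover at most $M$ keys, and at most $rM2^{-(C+1)\ell}\le M2^{-C\ell}/2$ in expectation. Divide these counts by $M$ and apply (\ref{eq:tail}) with $\nu=B2^{-C\ell}/2\ge m^{1/8-1/40}/4$. Then take a union bound over $q$. \qed
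\end{proof}

\section{Lower bound on the seed length}

For completeness we include the standard counting argument.

\begin{theorem}\label{thm:lower}
Consider a scheme with $d$ tables of at most $N$ cells each, on a universe with more than $dN^d$ keys. If every set of at most $n$ keys is placeable with positive probability, the seed has more than $\log(n/(d+1))$ bits.
\end{theorem}
\begin{proof}
For each seed, some $d+1$ keys have the same $d$ cells. If there were at most $n/(d+1)$ seeds, the union of these sets would have at most $n$ keys and would never be placeable. \qed
\end{proof}

For $N=O(n)$ and $d=O(\alpha(n))$, the theorem applies to a universe with $\log\log|U|=O(\log\log n)$. It therefore matches Theorem~\ref{thm:opt} up to a constant factor.

\section{Cuckoo hashing with few tables}

\begin{theorem}\label{thm:main}
For every $t$ with $1\le t\le\log n$ there is an explicit scheme with $t+3$ tables, $O(n)$ cells in total, and seed length
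\[
O\big((t+\lambda_t(n))\log n+\log\log|U|\big),
\]
under which any set of at most $n$ keys is placeable with probability $1-O(n^{-1/2})$.
\end{theorem}

The scheme has three \emph{main} tables and $t$ \emph{auxiliary} tables. The main tables will define a 0-sparse family of groups. Once those groups are relieved, the main tables can hold all remaining keys.

\subsection{The auxiliary tables}

\begin{lemma}\label{lem:relief}
There is an explicit scheme with $t$ tables of $m/\beta$ cells each, and seed length $O((t+\lambda_t(n))L)$, with the following property. For any fixed family that is 0-sparse in every row, with probability $1-O(1/m)$ all groups can be relieved by moving keys to distinct cells of these tables.
\end{lemma}
\begin{proof}
Table $s$ has one subtable for each row if $s$ is odd, and one for each column if $s$ is even. A key is hashed into the subtable of its own line, by the function that Lemma~\ref{lem:key} provides for $(s-1)$-sparse families. We use type (a) for $s<t$ and type (b) for $s=t$. The seeds of the $B$ subtables are 100-wise independent, and different tables are independent. This gives the stated seed length.

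We discard a group as soon as some table relieves it. A key moved by several tables is stored in the first of them. We claim that when table $s$ is reached, the remaining family is $(s-1)$-sparse in every line used by that table. For $s=1$ this is the hypothesis.

Suppose the claim holds for some $s<t$, fix the earlier tables, and say that table $s$ uses rows. The groups that survive in a part are determined by the seed of its row. By Lemma~\ref{lem:key}(a), those of depth $q$ cover in expectation at most
\[
M\cdot2^{\ell_q}\cdot2^{-(C+2)\ell_{\lambda_s(q)}}\le M2^{-(C+1)\ell_{\lambda_s(q)}}
\]
keys of the part, since $\lambda_s(q)\le q$. The parts of a column lie in distinct rows. So by Lemma~\ref{lem:line}, the surviving family is $s$-sparse in every column, except with probability $O(m^{-3})$.

By Lemma~\ref{lem:key}(b), table $t$ fails on any given group with probability $O(m^{-4})$. There are at most $rm$ groups. \qed
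\end{proof}

\subsection{The main tables}

Each part has $M$ cells of its own in each main table. It also has its own seed of $O(L)$ bits, and these seeds are 100-wise independent across parts. We describe one part.

Let $w_0=\log M\ge3L/4$ and $w_i=\lceil w_0/2^i\rceil$. Let $R$ be the largest index with $w_R\ge20\log L$. Then
\[
w_R<40\log L,\qquad \frac{L}{54\log L}\le2^R\le L,\qquad w_i\le 2L/2^i\quad(i\le R).
\]
Put $i_q=2\log\tau_q$, so that $20\le i_q\le R$ for $1\le q\le r$. Let $\gamma$ be the constant $9\tau_1+40i_2^2$.

In each main table, the address of a key is the concatenation of the values of $R+1$ functions, called \emph{levels}. All $3(R+1)$ functions are independent.
\begin{itemize}
\item Level $i\le R$ supplies $w_{i-1}-w_i$ bits of a $(k_i,w_{i-1})$-function, where $k_i$ is the least even integer that is at least $\gamma L/(i^2w_i)$.
\item Level $R+1$ supplies the last $w_R$ bits, using a $(k_{R+1},w_R)$-function with $k_{R+1}=\lceil L/w_R\rceil$.
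\end{itemize}
The seed length is $O(L)+\sum_{i\le R}O(L/i^2+w_i)=O(L)$. For $i\le R$ we have
\begin{equation}\label{eq:k}
L\ge k_i\ge\gamma2^i/(2i^2)\ge(\gamma/9)2^{i/2}.
\end{equation}

An \emph{$i$-bin} is a set of $2^{w_i}$ cells whose addresses agree on the first $i$ levels. Define capacities
\[
c_i=\frac{2^{w_i}}8\prod_{l=1}^i(1+2^{-w_l/8})\le\frac{2^{w_i}}4 .
\]
A key is \emph{$i$-clean} if, in every main table and for every $l\le i$, its $l$-bin receives at most $c_l$ keys. All keys are 0-clean.

Two keys are adjacent if they have the same cell in some main table, and distances refer to this graph. A \emph{cycle} consists of distinct keys $x_1,\dots,x_g$, with $g\ge2$, and tables $a_1,\dots,a_g$, such that $x_l$ and $x_{l+1}$ collide in table $a_l$, and $a_l\ne a_{l+1}$. Indices are taken modulo $g$. An \emph{$i$-defect} is a key that is not $i$-clean, or that lies on a cycle of at most $2i$ keys, all of them $i$-clean. Let $D(i)$ be the set of keys within distance $i$ of an $i$-defect.

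\subsection{Analysis}

\begin{lemma}\label{lem:defect}
For $1\le i\le R$, a given key fails to be $i$-clean with probability at most $i2^{-\gamma L/(10i^2)}$. For $20\le i\le R$, the expected number of keys of a part in $D(i)$ is at most $M2^{-L/(4i^2)}$.
\end{lemma}
\begin{proof}
Fix the levels before $i$, and write $k=k_i$ and $w=w_i$. Consider an $(i-1)$-bin with $s\le c_{i-1}$ keys, and let $X$ be the load of one of its $i$-bins. Put $\mu=s2^{w-w_{i-1}}$. By the definition of the capacities,
\[
c_i-\mu\ge2^{-w/8}\cdot 2^w/8\ge2^{3w/4}.
\]
The expansion of $(X-\mu)^k$ has $s^k$ terms, each in $[-1,1]$ and each involving at most $k$ keys. So its expectation exceeds the truly random value by at most $2s^k2^{-10kw_{i-1}}\le1$. Since $k\mu+k^2\le L^22^w\le2^{1.1w}$, inequality (\ref{eq:moment}) gives
\[
\Pr\{X>c_i\}\le9\cdot2^{0.55kw}/2^{0.75kw}=9\cdot2^{-kw/5}.
\]
An $(i-1)$-bin contains at most $2^w$ $i$-bins, and there are three tables. Hence a key is $(i-1)$-clean but not $i$-clean with probability at most
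\[
27\cdot2^{w-kw/5}\le2^{-kw/10}\le2^{-\gamma L/(10i^2)}.
\]
Summing over the levels proves the first claim.

For the second claim, let $e=\lceil2\log i\rceil\le i$ and fix the first $e$ levels. At most $3^gc_e^{g-1}$ sequences of $g$ keys and $g$ tables can still become a cycle of $e$-clean keys starting at a given key. By (\ref{eq:k}) and the choice of $k_{R+1}$, every later level $l$ has $k_l\ge2i$. The pairs that a cycle requires to collide in any one table are disjoint. So for $g\le2i$, each sequence becomes a cycle with probability at most $2\cdot2^{-gw_e}$. Summing over $g\ge 2$ gives at most $18\cdot2^{-w_e}$. As $w_e\ge3L/(8i^2)$, we conclude that a key is an $i$-defect with probability at most $2^{-L/(3i^2)}$.

Every key of $D(i)$ is reached from a nearest defect by a path of length at most $i$ whose other keys are $i$-clean. A cell that receives an $i$-clean key receives at most $c_i$ keys. Thus each defect accounts for at most $(3c_i+1)^i\le2^{iw_i}$ keys. Finally, $iw_i\le2iL/2^i\le L/(12i^2)$ for $i\ge20$. \qed
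\end{proof}

A \emph{core} is a nonempty set $T\subseteq S$ in which every key collides, in each of the three main tables, with another key of $T$. A set containing no core is placeable in the main tables: repeatedly find a key that is alone in one of its cells, store it there, and remove it from the set.

\begin{lemma}\label{lem:core}
\begin{itemize}
\item[(i)] If $z$ lies in a core $T$ and $z\notin D(i)$, then for every $\rho\le i$ at least $2^\rho$ keys of $T$ are within distance $\rho$ of $z$.
\item[(ii)] The expected number of keys of a part that lie in some core is at most $M2^{-L/(5R^2)}$.
\item[(iii)] A given part contains a core of fewer than $\tau_1$ keys with probability $O(1/M)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider the rooted tree of height $i$ in which every internal node has three incident edges, labeled by the three tables. Map the root to $z$. Map each child to a key of $T$ that differs from the key of its parent and collides with it in the table named by their edge.

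We claim that this map is injective. Otherwise take two closest nodes with the same key. The path between them gives a closed walk through at least 2 and at most $2i$ distinct keys, in which consecutive edges have different labels, except possibly the first and the last. If these two labels differ, the walk is a cycle. If they agree, the walk has at least three keys, and deleting the repeated key leaves a cycle. All keys involved are within distance $i$ of $z$. So they are $i$-clean, and the cycle makes them $i$-defects. This contradicts $z\notin D(i)$.

(ii) Let $z\notin D(R)$ lie in a core, and put $k=\lceil L/R^2\rceil$. We have $k+1\le\min\{2^R,k_{R+1}\}$. The first $k+1$ nodes of the tree above, in breadth-first order, form a fixed labeled tree, and it is mapped injectively to $R$-clean keys. Given the first $R$ levels, there are at most $c_R^k$ candidates for this map. Level $R+1$ realizes each with probability at most $2\cdot2^{-kw_R}$. The total is at most $2\cdot4^{-k}$. Summing over $z$ and adding the bound on $D(R)$ proves the claim.

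(iii) A core of $s$ keys occupies at most $s/2$ cells in each table. Every level $l$ has $k_l\ge\tau_1$. So for $2\le s<\tau_1$, the expected number of such cores is $O(M^s\cdot M^{-3s/2})=O(1/M)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
In each part let $D_q=D(i_q)$ for $2\le q\le r$, and let $D_{r+1}$ be the union of all cores. Note that $i_{r+1}>\frac23\log L\ge\frac23R$. For $1\le q\le r$, Lemmas~\ref{lem:defect} and~\ref{lem:core} give
\begin{equation}\label{eq:rare}
\E|D_{q+1}|\le M2^{-L/(12i_{q+1}^2)}\le M2^{-(C+2)\ell_{\lambda_0(q)}} .
\end{equation}
The last step uses (\ref{eq:K}), together with $i_{q+1}\le(2\log K+8)q$ and $\ell_{\lambda_0(q)}\le8L/(Kq^2)$.

We define the groups as follows.
\begin{itemize}
\item For $z\in D_2$, the ball of radius $\tau_1$ around $z$ is a group of depth 1, provided that it has at most $2^{\ell_1}$ keys.
\item For $2\le q\le r$ and $z\in D_{q+1}\setminus D_q$, the ball of radius $\log\tau_q$ around $z$ is a group of depth $q$.
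\end{itemize}
A ball of radius $\rho$ consisting of $i_q$-clean keys has at most $2^{\rho w_{i_q}}\le2^{2\rho L/\tau_q^2}$ keys. So balls of the second kind have at most $2^{\ell_q}$ keys, as required. Likewise, the proviso for depth 1 always holds if every key is $i_2$-clean.

The groups of a part depend only on its seed. By (\ref{eq:rare}), those of depth $q$ cover at most $2^{\ell_q}\E|D_{q+1}|\le M2^{-(C+1)\ell_{\lambda_0(q)}}$ keys in expectation. By Lemmas~\ref{lem:line} and~\ref{lem:relief}, the auxiliary tables relieve all groups with probability $1-O(1/m)$. By Lemma~\ref{lem:defect} and the choice of $\gamma$, every key is $i_2$-clean with probability $1-O(m^{-3})$. By Lemma~\ref{lem:core}(iii), every core has at least $\tau_1$ keys, except with probability $O(B^2/M)=O(m^{-1/2})$.

Assume that these three events occur, and suppose that the keys not moved contain a core $T$. A connected component of a core is a core, so we may take $T$ connected. Pick $z\in T$. Since $z\in D_{r+1}$, there is a least $q\ge1$ with $z\in D_{q+1}$, and $z$ is the center of a group of depth $q$. This group contains at least $\tau_q$ keys of $T$. For $q=1$ the reason is that $T$ is connected and has at least $\tau_1$ keys, and for $q\ge2$ it is Lemma~\ref{lem:core}(i). But the group was relieved, a contradiction.

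So the keys not moved are placeable in the main tables. The number of cells is $3m+tm/\beta\le4m$. \qed
\end{proof}

\section{Logarithmic seed length}

Taking $t=\alpha(n)$ in Theorem~\ref{thm:main} gives seed length $O(\alpha(n)\log n)$. We remove the remaining factor by applying the theorem to small blocks of keys.

We need one more standard estimate. Let a 4-wise independent function map $N$ keys to $Q$ cells, with loads $X_1,\dots,X_Q$, and put $V=\sum_p(X_p-N/Q)^2$. Then
\begin{equation}\label{eq:V}
\Pr\{V>2N\}\le2/Q .
\end{equation}
Indeed, $V=N+2P-N^2/Q$, where $P$ counts colliding pairs and is a sum of pairwise independent indicators. So $V$ has mean at most $N$ and variance at most $2N^2/Q$.

\begin{theorem}\label{thm:opt}
There is an explicit scheme with $O(\alpha(n))$ tables, $O(n)$ cells in total, and seed length $O(\log n+\log\log|U|)$, under which any set of at most $n$ keys is placeable with probability $1-O(n^{-1/2})$.
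\end{theorem}
\begin{proof}
Let $t=\alpha(n)$ and $s=\lceil n^{1/(10t)}\rceil$, and let $Q$ be the power of two in $[2n/s,4n/s)$. Split the keys into $Q$ blocks by a 4-wise independent function. The average load $\mu$ is at most $s/2$, so a block with $X>s$ keys has $X\le4(X-\mu)^2/s$. By (\ref{eq:V}), such blocks contain at most $8n/s$ keys in total, except with probability $O(s/n)$.

Give each block its own copy of the scheme of Theorem~\ref{thm:main}, for $s$ keys and parameter $t$. Laid side by side, the copies form $t+3$ tables with $O(n)$ cells. Since $\lambda_t(s)\le2$, a copy needs $O(t\log s+\log L)=O(L)$ bits. We choose the seeds of the copies pairwise independently. A block of at most $s$ keys fails to be placeable with probability $O(s^{-1/2})$. By Chebyshev's inequality, $O(Q/\sqrt s)$ of these blocks fail, except with probability $O(s^{3/2}/n)=O(n^{-1/2})$.

Let $Y$ be the set of keys in blocks that are too large or have failed, so $|Y|=O(n/\sqrt s)$. Put $\ell=\lfloor(\log s)/30\rfloor$ and $J=\lceil L/\ell\rceil=O(t)$. Add $J$ tables, each of size a power of two in $[n/s^{1/4},2n/s^{1/4})$. Table $j$ uses $g_{\sigma_j}$ with $\sigma_j=\Samp_\ell(W,y_j)$, where $W,y_1,\dots,y_J$ are independent and uniform. This takes $O(L)$ bits and $o(n)$ cells.

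Fix $x\in Y$. The seeds $\sigma$ for which $g_\sigma$ makes $x$ collide with another key of $Y$ have density $O(s^{-1/4})$, which is at most $2^{-6\ell}$. By (\ref{eq:samp}), $x$ collides with a key of $Y$ in all $J$ tables with probability at most $2^{-2b}+2^{-5\ell J}=O(m^{-5})$. By a union bound, every key of $Y$ has a cell that it shares with no other key of $Y$, and we store it there. \qed
\end{proof}

Filtering, as in~\cite{FPSS}, brings the load factor close to 1.

\begin{corollary}
For fixed $\epsilon>0$ and large $n$, Theorems~\ref{thm:main} and~\ref{thm:opt} hold with $(1+O(\epsilon))n$ cells, at the cost of $O(\epsilon^{-2})$ more tables and $O(\epsilon^{-2}\log n)$ more bits. In Theorem~\ref{thm:main} we assume $t\le\log(\epsilon n)$. The failure probability is $O((\epsilon n)^{-1/2})$.
\end{corollary}
\begin{proof}
Let $Q$ be the power of two in $(\epsilon^2n/2,\epsilon^2n]$. Pass the keys through $\lceil n/Q\rceil$ tables of $Q$ cells, with independent 4-wise independent functions. Every cell that is hit keeps one key. While $N\ge\epsilon n$ keys remain, (\ref{eq:V}) shows that a table has at most $2N/(N/Q)^2\le2\epsilon Q$ empty cells, except with probability $2/Q$. So at most $2\epsilon n$ keys pass all these tables, and we apply the theorem to them. \qed
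\end{proof}

\section{Buckets of logarithmic size}

When cells are replaced by buckets, a single main table is enough.

\begin{theorem}\label{thm:buckets}
For $1\le t\le\log n$ there are $t+1$ explicit functions from $U$ to $\lceil n/\log n\rceil$ buckets, with total seed length $O((t+\lambda_t(n))\log n+\log\log|U|)$, that have the following property. For any set of at most $n$ keys, with probability $1-O(1/n)$ each key can be assigned to one of its buckets so that every bucket gets $O(\log n)$ keys.
\end{theorem}
\begin{proof}
Use one main table and $t$ auxiliary tables, and define cleanliness with respect to that one main table. Cut it into \emph{runs} of $\beta$ consecutive cells, and call a run \emph{overfull} if it receives more than $\beta$ keys. In each part, now let $D_q$ be the set of keys that are not $i_q$-clean, for $1\le q\le r$, and let $D_{r+1}$ be the set of keys in overfull runs.

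Fix the first $R$ levels. Let $X$ be the load of a run inside an $R$-bin with at most $c_R$ keys, and put $k=\lceil L/R^2\rceil\le\beta/2$. Then
\[
\Pr\{X>\beta\}\le\E\binom Xk\Big/\binom\beta k\le2\Big(\frac{\beta/4}{\beta-k}\Big)^k\le2^{1-k}.
\]
An $R$-bin has at most $L^{40}$ runs. Together with Lemma~\ref{lem:defect}, this shows that (\ref{eq:rare}) holds for the new sets as well. Also, $D_1$ is empty in every part with probability $1-O(m^{-3})$.

For each $i_q$-bin whose keys are $i_q$-clean, let its keys in $D_{q+1}$ form a group of depth $q$. Its size is at most $2^{w_{i_q}}\le2^{\ell_q}$. By (\ref{eq:rare}) and Lemmas~\ref{lem:line} and~\ref{lem:relief}, all groups are relieved with probability $1-O(1/m)$.

The keys of an overfull run share all their bins. So they lie in a single group, whose depth is the least $q\ge1$ for which they belong to $D_{q+1}$. Fewer than $\tau_q\le\beta$ of them remain. Thus every run ends with at most $\beta$ keys, and every auxiliary cell with at most one. Distribute the runs evenly over the buckets, and do the same with the auxiliary cells. \qed
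\end{proof}

\section{The proof of Lemma~\ref{lem:key}}\label{sec:proof}

\paragraph{Classes.}
Put $N=BM$, which is at least $m^{7/8}$. For $0\le j\le\lambda_{t+1}(r)$ let $e_j=A_{t+1}(j)$, so that $j<e_j\le r$. The \emph{class} of a group of depth $q$ is $j=\lambda_{t+1}(q)$. For such a group $e_j\le q<A_{t+1}(j+1)=A_t(e_j)$, and therefore
\[
\lambda_t(q)<e_j\le q .
\]
Let $F_j$ be the set of keys covered by groups of class at most $j$. These sets are nested. The two inequalities above, together with $t$-sparsity, give
\begin{equation}\label{eq:scale}
|F_j|\le N2^{-C\ell_{e_j}},\qquad\text{and}\qquad |G|\le2^{\ell_{e_j}}\ \text{ for every group $G$ of class $j$.}
\end{equation}
Thus one scale serves a whole class.

\paragraph{The function.}
Let $\kappa_j=C4^{e_j-j}$ for type (a), and $\kappa_j=\tau_{e_j}$ for type (b). In both cases $\kappa_j\le\tau_q$ for every depth $q$ of class $j$. We make the following choices independently:
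\begin{itemize}
\item for each $j$, a $(\kappa_j,c\ell_{e_j})$-function $f_j$;
\item a 100-wise independent function $f$ with $\sum_jc\ell_{e_j}$ output bits;
\item a uniform string $W\in\{0,1\}^{4b}$.
\end{itemize}
The \emph{label} of a key $x$ is
\[
y(x)=(y_0(x),y_1(x),\dots)=f(x)\oplus(f_0(x),f_1(x),\dots).
\]
It has at most $c\sum_{q\ge1}2L/\tau_q\le L/80$ bits. A label $y$ determines the seed $\sigma(y)=\bigoplus_j\Samp_{\ell_{e_j}}(W,y_j)$. We define
\[
h(x)=\big(y(x),\ g_{\sigma(y(x))}(x)\big),
\]
where $g$ is truncated so that $h$ has $N/\beta$ possible values.

The function $f$ and the string $W$ take $O(L)$ bits. The function $f_j$ takes $O(\kappa_j\ell_{e_j})$ bits, which is $O(L/4^j)$ for type (a) and $O(L)$ for type (b). This proves the claims about seed length.

We move a key $x$ if, for some $j$, it belongs to $F_j$ and collides under $h$ with no other key of $F_j$. Because the sets $F_j$ are nested, two moved keys never collide.

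\paragraph{The failure probability.}
Fix a group $G$ of class $j$, and write $\ell=\ell_{e_j}$ and $\kappa=\kappa_j$. Fix all functions $f_{j'}$ with $j'\ne j$. We expose $f$, then $W$, and finally $f_j$.

Let $\bar y(x)$ be the label of $x$ with component $j$ deleted, and let $v$ be its length in bits. Over the choice of $f$, these shortened labels are uniform and 100-wise independent. Apply (\ref{eq:tail}) with $\nu=N2^{-C\ell-v}\ge\sqrt m$, using (\ref{eq:scale}). With probability $1-O(m^{-4})$, every value of $\bar y$ is taken by at most $2\nu$ keys of $F_j$. Fix such an $f$.

For $x\in G$, let $Z_x$ be the set of seeds $\sigma$ such that $g_\sigma(x)=g_\sigma(x')$ for some $x'\in F_j\setminus\{x\}$ with $\bar y(x')=\bar y(x)$. This set depends on neither $W$ nor $f_j$. The range of $g$ has size $(N/\beta)2^{-v-c\ell}$. So by pairwise independence, the density of $Z_x$ is at most
\[
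\frac{2\nu\beta2^{v+c\ell}}N=2\beta\,2^{-8\ell}\le2^{-6\ell}.
\]

Apply (\ref{eq:samp}) to every translate $Z_x\oplus\xi$, for $x\in G$ and $\xi\in\{0,1\}^b$. There are at most $m2^b$ of these sets. So except with probability $m2^{-b}=m^{-5}$, the string $W$ satisfies
\[
\Pr_y\{\Samp_\ell(W,y)\oplus\xi\in Z_x\}\le2^{-5\ell}\qquad\text{for all $x\in G$ and all $\xi$.}
\]
Fix such a $W$. The string $\xi_x=\bigoplus_{j'\ne j}\Samp_{\ell_{e_{j'}}}(W,y_{j'}(x))$ is now determined. Call $y\in\{0,1\}^{c\ell}$ \emph{bad for $x$} if $\Samp_\ell(W,y)\oplus\xi_x\in Z_x$. At most a fraction $2^{-5\ell}$ of the values are bad for $x$. It does no harm that $\xi_x$ depends on $W$, since the bound holds for all $\xi$.

Suppose that $x\in G$ is not moved. Then $h(x)=h(x')$ for some other key $x'\in F_j$. The two keys have the same label, so they use the same seed $\sigma(y(x))$, and this seed lies in $Z_x$. In other words, $y_j(x)$ is bad for $x$.

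Consequently, if $G$ is not relieved, it contains $\kappa$ keys $x$ for which $y_j(x)$ is bad. By (\ref{eq:scale}) there are at most $2^{\ell\kappa}$ choices of these keys. The bad values were fixed before $f_j$ was chosen, and $f_j$ is a $(\kappa,c\ell)$-function. So each choice has probability at most $2\cdot2^{-5\ell\kappa}$. Altogether,
\[
\Pr\{G\text{ is not relieved}\}\le2^{1-4\ell\kappa}+O(m^{-4}).
\]

For type (b) we have $\ell\kappa\ge L$, and the bound is $O(m^{-4})$. For type (a) we have $\ell\kappa\ge CL/\tau_j\ge C\ell_j/2$. Since $C\ge8$ and $C\ell_j\le L/40$, the bound is at most
\[
2^{1-2C\ell_j}+O(m^{-4})\le2^{-(C+2)\ell_j}.
\]
As $j=\lambda_{t+1}(q)$ for a group of depth $q$, this proves the lemma. \qed

\small
\begin{thebibliography}{99}

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

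\bibitem{Armoni} R.~Armoni. On the derandomization of space-bounded computations. In \emph{RANDOM}, 1998.

\bibitem{ADW} M.~Aum\"uller, M.~Dietzfelbinger, and P.~Woelfel. A simple hash class with strong randomness properties in graphs and hypergraphs. arXiv:1611.00029, 2016.

\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.

\bibitem{BK} A.~Z. Broder and A.~R. Karlin. Multilevel adaptive hashing. In \emph{SODA}, 1990.

\bibitem{CRSW} L.~E. Celis, O.~Reingold, G.~Segev, and U.~Wieder. Balls and bins: Smaller hash families and faster evaluation. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem{Chen} X.~Chen. Derandomized balanced allocation. arXiv:1702.03375, 2017.

\bibitem{CK} J.~Cohen and D.~M. Kane. Bounds on the independence required for cuckoo hashing. Manuscript, 2009.

\bibitem{DR} M.~Dietzfelbinger and M.~Rink. Applications of a splitting trick. In \emph{ICALP}, 2009.

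\bibitem{DW} M.~Dietzfelbinger and P.~Woelfel. Almost random graphs with simple hash functions. In \emph{STOC}, 2003.

\bibitem{FPSS} D.~Fotakis, R.~Pagh, P.~Sanders, and P.~Spirakis. Space efficient hash tables with worst case constant access time. \emph{Theory Comput. Syst.}, 38(2), 2005.

\bibitem{GUV} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.

\bibitem{MRRR} R.~Meka, O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum. Fast pseudorandomness for independence and load balancing. In \emph{ICALP}, 2014.

\bibitem{NN} J.~Naor and M.~Naor. Small-bias probability spaces: Efficient constructions and applications. \emph{SIAM J. Comput.}, 22(4), 1993.

\bibitem{NZ} N.~Nisan and D.~Zuckerman. Randomness is linear in space. \emph{J. Comput. Syst. Sci.}, 52(1), 1996.

\bibitem{PPR} A.~Pagh, R.~Pagh, and M.~Ru\v zi\'c. Linear probing with constant independence. \emph{SIAM J. Comput.}, 39(3), 2009. Preliminary version: arXiv:cs/0612055.

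\bibitem{PR} R.~Pagh and F.~F. Rodler. Cuckoo hashing. \emph{J. Algorithms}, 51(2), 2004.

\bibitem{PT} M.~P\v atra\c scu and M.~Thorup. The power of simple tabulation hashing. \emph{J. ACM}, 59(3), 2012.

\bibitem{RRW} O.~Reingold, R.~D. Rothblum, and U.~Wieder. Pseudorandom graphs in data structures. In \emph{ICALP}, 2014.

\bibitem{Vocking} B.~V\"ocking. How asymmetry helps load balancing. \emph{J. ACM}, 50(4), 2003.

\bibitem{Yao} A.~C. Yao. Space-time tradeoff for answering range queries. In \emph{STOC}, 1982.

\bibitem{Zuckerman} D.~Zuckerman. Randomness-optimal oblivious sampling. \emph{Random Structures \& Algorithms}, 11(4), 1997.

\end{thebibliography}
\end{document}
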